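\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Sthree}{\mathbb{S}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pat}{\mathfrak{p}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tiles}{\mathcal{T}}
\newcommand{\Yh}{\widehat{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a given knot in $\mathbb{S}^3$ is commensurable with infinitely many knots, and that no algorithm decides whether a given compact $3$-orbifold is finitely covered by a knot exterior. The knots used are satellites all of whose geometric pieces are hyperbolic. The outermost piece irregularly covers an orbifold with a rigid cusp, and the covers of this orbifold encode periodic tilings of the plane.
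\end{abstract}

\title{Counting commensurable knots is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two knots in $\Sthree$ are \emph{commensurable} if their exteriors have homeomorphic finite covers. The number of knots in a commensurability class is understood in several cases. All non-trivial torus knots lie in one class. The figure-eight knot is alone in its class \cite{Reid}, as is every other hyperbolic two-bridge knot \cite{RW}. Boileau, Boyer, Cebanu and Walsh showed that a hyperbolic knot without hidden symmetries lies in a class of size at most three, and they posed the problem of describing the classes in general \cite{BBCW}. DeBlois, Gharagozlou and Hoffman found new knots with hidden symmetries and asked how many knots their classes contain \cite[\S 8]{DGH}. Our main result is that such questions have no general method of solution.

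\begin{theorem}\label{main}
There is no algorithm that takes a knot $K\subset\Sthree$ and decides whether the set of knots commensurable with $K$ is finite or infinite. This remains true if all JSJ pieces of the exterior of $K$ are required to be hyperbolic.
\end{theorem}

In particular, the number of knots commensurable with $K$ is not a computable function of $K$. Theorem \ref{technical} gives the precise reduction.

\subsection{Orbifolds covered by knot complements}
A hyperbolic knot has hidden symmetries exactly when its complement covers an orbifold whose cusp cross-section is a Euclidean turnover, a \emph{rigid cusp} \cite{NR}. The examples of \cite{DGH} were found by asking which orbifolds on a given list are covered by knot complements. Several obstructions were applied, and the surviving orbifolds were searched up to a bounded degree. Some cases were left open. For orbifolds in general, every procedure of this kind is incomplete.

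\begin{theorem}\label{orbifolds}
There is no algorithm that takes a compact orientable $3$-orbifold and decides whether it is finitely covered by the exterior of a knot in $\Sthree$. This remains true for orbifolds with boundary $S^2(3,3,3)$ all of whose JSJ pieces are hyperbolic.
\end{theorem}

Covers of bounded degree can be listed, and knot exteriors can be recognized \cite{JS}. Hence:

\begin{corollary}
Among orbifolds covered by knot exteriors, the least degree of such a cover is not bounded by any computable function of the size of a triangulation.
\end{corollary}

\subsection{Scope and earlier work}
The knots and orbifolds in our proofs contain essential tori, and we use these tori in an essential way. We do not prove either theorem for hyperbolic inputs. Nor does Theorem \ref{main} concern the problem of testing two given knots for commensurability; for cusped hyperbolic manifolds that problem is treated in \cite{GHH}.

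We know of no earlier undecidability result about commensurability of knots. The nearest relatives of our theorems are those of Slobodskoi \cite{Slo} and Bridson--Wilton \cite{BW} on finite quotients of finitely presented groups. We reduce from the periodic domino problem of Gurevich--Koryakov \cite{GK}. Several ideas are borrowed. The groups of local permutations in Section \ref{sec:background} are alternating full groups in the sense of Nekrashevych \cite{Nek}. The surgeries of Section \ref{sec:surgery} are along basic claspers \cite{Hab}, and the use of Brunnian modifications that become trivial after a filling is in the spirit of Kawauchi's imitations \cite{Kaw}. The rigidity of covers between knot exteriors goes back to Gonz\'alez-Acu\~na--Whitten \cite{GAW}. Comparing commensurable manifolds through the cusp lattices of their pieces follows Behrstock--Neumann \cite{BN}.

\subsection{Outline}
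Let a knot exterior cover an orbifold with boundary $S^2(3,3,3)$. A loop downstairs then lifts to a meridian on some sheets and to non-meridians on others. In Section \ref{sec:base} we exploit this to build curves whose lifts bound discs in the filled manifold, and whose monodromy is supported on sheets of our choice. In Section \ref{sec:surgery} these curves let us perform surgery on selected sheets only. The result is one orbifold that has a knot cover for every labelled rectangle.

That orbifold may have many other covers. In Section \ref{sec:relations} we control them by splicing a fixed knot exterior along curves whose preimages are unlinks. In any knot cover these curves must have trivial monodromy, and this imposes relations. Section \ref{sec:proof} chooses the relations so that every large knot cover yields a periodic tiling. Section \ref{sec:questions} lists some questions.

\section{Background: patterns and local permutations}\label{sec:background}

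Groups act on the right, $u^g=g^{-1}ug$, and $[u,v]=uvu^{-1}v^{-1}$. Orbifolds are oriented, and cusps are truncated when convenient.

A \emph{tile set} is a finite set $\Tiles$ with lists of forbidden horizontal and forbidden vertical ordered pairs. A \emph{periodic tiling} is a map $\ZZ^2\to\Tiles$ that avoids the forbidden pairs and is invariant under a subgroup of finite index.

\begin{theorem}[\cite{GK}]\label{domino}
No algorithm decides whether a tile set admits a periodic tiling.
\end{theorem}

Fix a tile set $\Tiles$, and put $q=600$.

\subsection{Patterns}
An \emph{ordinary pattern} $\pat$ is a rectangle of square \emph{cells}, with both sides at least $2$. The cell in position $(i,i')$ has a label recording:
\begin{itemize}
\item which of its four neighbors exist;
\item its predecessor and successor on the path that snakes through the rectangle line by line;
\item the $i$th and $i'$th letters of Thue's infinite square-free word on three letters;
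\item four arbitrary tiles, with no matching condition.
\end{itemize}
For Theorem \ref{main} we also allow one \emph{special pattern}, of size $2\times2$, with a symbol $*$ in place of the tiles. For Theorem \ref{orbifolds} we omit it.

Let $n$ be $2q$ times the number of cells of $\pat$. The set of \emph{sheets} of $\pat$ is $\Omega_\pat=\ZZ/2n\times\ZZ/3$. The sheet $(j,k)$ has \emph{row} $j$ and \emph{direction} $k$. The $s$th cell on the snaking path, counting from $0$, owns the rows $j$ and $-1-j$ with $2qs\le j<2q(s+1)$. Thus each cell has $12q=7200$ sheets, which we index in a fixed way.

We treat all patterns at once, and \emph{bounded} means bounded independently of the pattern. Distances between cells are measured in the sup norm. The \emph{$r$-type} of a cell is the labelled part of its pattern within distance $r$. The $r$-type of a sheet is that of its cell together with its index. A set of sheets is \emph{local} if membership depends only on the $r$-type, for some $r$. A map of sheets is local if it has bounded displacement, and the displacement and the index of the image depend only on the $r$-type. To \emph{split} a local set is to partition it into finitely many local sets.

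Distinct cells within distance $r$ have different $r$-types, since otherwise Thue's word would contain a square. So, for any $r$, after splitting a local set we may assume that its sheets have the same $r$-type and lie more than $r$ apart. We say that a property holds for \emph{sparse} sets if it holds once $r$ is large enough, in terms of the data already chosen.

\subsection{The group of local $3$-cycles}
A \emph{local $3$-cycle} is a product of disjoint $3$-cycles $(u\ u'\ u'')$, where $u$ ranges over a local set and $u\mapsto u'$, $u\mapsto u''$ are local maps. Let $G$ be the group they generate. Splitting shows that $G$ contains every local permutation that preserves each member of a local family of disjoint bounded sets, is even on each, and fixes all other sheets. It also contains every local permutation of order $3$. The next lemma is a case of \cite[Theorem 1.2]{Nek}, adapted to finite orbits.

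\begin{lemma}\label{fg}
The group $G$ is generated by finitely many local $3$-cycles, each moving sheets only within a cell or between adjacent cells.
\end{lemma}

\begin{proof}
Write $(p,i)$ for the sheet of index $i$ in the cell $p$. For each label and each triple of indices, take the corresponding $3$-cycle in all cells with that label. For each unit vector $e$ and distinct $i,j,k$, take the product of the cycles $((p,i)\ (p+e,j)\ (p+e,k))$ over all $p$ for which $p+e$ exists. Let $G'$ be the group generated by these.

Call a set of cells \emph{good} if, for each $3$-cycle of indices, $G'$ contains the permutation acting by that cycle on exactly those cells. Good sets are closed under complements. They are closed under intersections, by taking commutators. They are closed under translation by $e$, by conjugating with three generators of the second kind that involve disjoint indices. So every local set of cells is good.

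Let $U$ be a sparse local set of cells. Conjugating by a single generator of the second kind gives $3$-cycles that link $p$ to $p+e$ for exactly the cells $p\in U$. The same applies to translates of $U$. These $3$-cycles generate the alternating group on a ball about $p$, acting simultaneously for all $p\in U$. Every local $3$-cycle splits into elements of such groups.
\end{proof}

Call a local set \emph{dilute} if it is the image, under a local injection, of a local set with at most ten sheets in each cell.

\begin{lemma}\label{room}
Let $S,T,V$ be dilute, with $S\cap V=\emptyset$. There is a product $h$ of local $3$-cycles, all fixing $V$ pointwise, such that $Sh\cap T=\emptyset$.
\end{lemma}

\begin{proof}
Let $R$ bound the displacements of the three injections. We treat $S\cap T$ one sparse piece at a time, and move each sheet at most once, by at most $R$. If a ball of radius $R$ has $\beta$ cells, then the concentric ball of radius $3R$ has at most $9\beta$. So at every stage the smaller ball has at most $270\beta$ sheets in $S\cup T\cup V$, out of $7200\beta$. For $s\in S\cap T$ we can therefore choose $s',s''\notin S\cup T\cup V$ within distance $R$, and apply $(s\ s'\ s'')$.
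\end{proof}

\section{A rigid-cusped orbifold, and curves whose lifts bound discs}\label{sec:base}

\subsection{The base orbifold}
Let $\omega=e^{2\pi i/3}$, and let $P$ be the group of maps $z\mapsto\omega^kz+\ell$ of $\CC$ with $\ell\in\ZZ[\omega]$. Write $a$ for multiplication by $\omega$, and $t,t_1$ for translation by $1,\omega$. Then $P$ is the $(3,3,3)$ rotation group on generators $a$, $c=ta$ and $b=(ca)^{-1}$. Let $\Delta=\langle P,\tau\rangle$, where $\tau$ is complex conjugation, and put
\[E=(\CC\times[-1,1])/\Delta,\]
where the elements outside $P$ reverse the interval. The boundary of $E$ is $S^2(3,3,3)$. Its singular set has three parts: an arc of order $3$, whose ends on the boundary have meridians $b$ and $c$; an edge with meridian $a$, running from the boundary to a vertex with group $\langle a,\tau\rangle\cong D_3$; and a loop of order $2$ at that vertex.

The maps $z\mapsto\bar z+\bar\omega$ and $z\mapsto z+n\sqrt{-3}$ generate a Klein bottle group in $\Delta$. Identify the right coset of $z\mapsto\omega^kz+\ell$ with the sheet $(j,k)$, where $\operatorname{Im}\ell=j\sqrt3/2$. The action of $\Delta$ on $\Omega_\pat$ is local, and is given by
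\[(j,k)a=(j,k+1),\qquad (j,k)t=(j+e_k,k),\qquad (j,k)\tau=(-1-j,-k),\]
where $(e_0,e_1,e_2)=(0,1,-1)$. Also $(j,0)t_1=(j+1,0)$. The group $P$ is transitive, so the corresponding cover of $E$ has one boundary torus. The lifts of $t$ at the sheets of direction $0$ are parallel simple closed curves on this torus. We call their slope the \emph{meridian}.

Let $\mathcal S=\Sthree/A_5$, where $A_5$ acts as the rotation group of the regular $4$-simplex. Its singular set is a tetrahedral graph. The edges of order $3$ form a path through vertices of types $D_3,A_4,A_4,D_3$, and the other edges have order $2$. Form $O_0$ from $E$ in three steps.
\begin{enumerate}
\item Replace a neighborhood of the vertex of $E$ by the complement of a neighborhood of a $D_3$ vertex in $\mathcal S$.
\item Take a connected sum with a second copy of $\mathcal S$, along the edge $a$ and an edge of order $3$ with a $D_3$ end. Arrange that the edge from the boundary now ends at that $D_3$ vertex, and write its group as $\langle a,\tau'\rangle$.
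\item Take a connected sum with one copy of $S^2\times S^1$ for each generator in Lemma \ref{fg}.
\end{enumerate}
Thus $\pi_1O_0$ is the free product of $(\Delta*_{D_3}A_5)*_{\langle a\rangle}A_5$ and a free group.

Let $\sigma$ be the involution of the rows that exchanges $4i\leftrightarrow4i+2$ and $4i+1\leftrightarrow4i+3$, and set $(j,k)\tau'=(\sigma j,-k)$. Both $\langle a,\tau\rangle$ and $\langle a,\tau'\rangle$ act freely on the sheets of each cell. Since $60$ divides $7200$, we can extend each to a free action of $A_5$, the same in every cell. Let the free generators act by the generators of $G$. This defines a surjective \emph{monodromy} $\pi_1O_0\to G$, under which all local groups act freely.

Let $Y_0$ be a regular neighborhood of the union of $\partial O_0$ and the singular set. Call an orbifold $O$ \emph{admissible} if it comes from $O_0$ by successive surgeries on framed links that miss $Y_0$ and have trivial monodromy. It inherits a surjection $\pi_1O\to G$. Each pattern then gives a manifold cover of $O$ with one boundary torus. We write $N_\pat$ for its filling along the meridian.

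The manifolds $N_\pat$ are assembled from finitely many model pieces, placed in the cells according to type. A family of links, homotopies, isotopies or homeomorphisms is \emph{local} if its components, tracks or displacements are bounded, and near each cell it is one of finitely many models, determined by the $r$-type for some $r$.

\subsection{Framings}
Put $\Gamma=\pi_1O$, and let $\Pi$ be the fundamental group of the oriented frame bundle of $O$. It is a central extension of $\Gamma$ by a group $\langle\zeta\rangle$ of order $2$, and each lift of a rotation of order $2$ has square $\zeta$. A framed knot with a path to the base point has a class in $\Pi$. We normalize so that the $0$-framed unknot has class $1$; the $1$-framed unknot then has class $\zeta$. For $w\in\Pi$ and a sheet $j$, let $w|_j$ be the lift of $w$ starting at $j$, regarded as a path in the frame bundle of $N_\pat$. We compare such paths up to local homotopy. Let $m\in\Pi$ be the lift of $t$ for which $m|_j$ is trivial at all sheets of direction $0$.

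\subsection{Thickenings}
A \emph{thickening} $Y\subset O$ is the union of $Y_0$ and finitely many $1$-handles. Let $F$ be its frontier, a closed non-singular surface. Let $\Yh\subset N_\pat$ be the union of the preimage of $Y$ and the filling solid torus. This is a regular neighborhood of a local graph.

A \emph{curve} will mean an oriented simple closed curve on $F$, with the surface framing and a path in $O$ to the base point. Changing the path conjugates its class. A curve is \emph{idle} at a sheet $j$ if its lift at $j$ is closed and bounds a disc in $\Yh$. By Dehn's lemma a null-homotopy suffices. All the discs we construct are bounded.

If a four-holed sphere has boundary loops with $x_1x_2x_3x_4=1$, then
\begin{equation}\label{twist}
x_2x_3x_2^{-1}x_4
\end{equation}
is represented by a simple closed curve: the image of $x_3x_4$ under a Dehn twist about $x_2x_3$. We use this twice.

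First, the meridians of the singular edges cut the frontier of $Y_0$ into pairs of pants. The two pairs of pants adjacent to the edge $a$ form a four-holed sphere. Its boundary loops are $b,c,s,s'$, where $s$ and $s'$ are involutions with $ss'=a$. We may take $s'$ to be the involution called $\tau'$. Since $c=ta$, formula \eqref{twist} gives a curve
\[x=csc^{-1}s'=t\,\tau'\,t^{-1}\tau'.\]
As $\tau'$ preserves direction $0$, this curve is idle at all sheets of direction $0$.

Second, we have two ways to make new curves. In each we work with parallel copies, so the new curve is disjoint from all earlier ones.
\begin{itemize}
\item[(C)] Given disjoint curves $u,v$, join them by a $1$-handle homotopic to the concatenation of their base paths. Annuli about $u$ and $v$, together with the new tube, form a four-holed sphere. Then \eqref{twist} gives a curve of class $[u,v]$. It is idle at $j$ if $u$ is idle at $j$ and $jv$, or if $v$ is idle at $j$ and $ju$.
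\item[(B)] Given a curve $z$ and any $\lambda\in\Pi$, join two parallel copies of $z$ by a $1$-handle in the class $\lambda$. Their band sum along this handle is a curve of class $[\lambda,z]$. It is idle at $j$ if $z$ is idle at $j$ and $j\lambda$.
\end{itemize}
The stated classes are correct in $\Pi$, and not only in $\Gamma$. Indeed, a possible factor $\zeta$ is independent of the embedding, and it is absent when the input curves bound discs.

\begin{lemma}\label{y}
The curve $y=[x,x^a]$ is idle outside direction $2$, and it moves a sheet in every cell. The curve $[y,x^{a^2}]$ is idle at every sheet.
\end{lemma}

\begin{proof}
The curves $x,x^a,x^{a^2}$ preserve directions, and are idle in directions $0,1,2$ respectively. This gives the claims about idleness. In direction $2$, the curves $x^a$ and $x$ act on rows by
\[f(j)=\sigma(\sigma(j+1)+1),\qquad g(j)=\sigma(\sigma(j-1)-1).\]
We have $f(g(2))=6$ and $g(f(2))=-2$. So $f$ and $g$ do not commute, and both commute with $j\mapsto j+4$.
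\end{proof}

\begin{definition}
A \emph{cycle curve} is a curve $z$, made from copies of $x$ by operation (C) and changes of base path, with two properties. Its monodromy is a local $3$-cycle with dilute support, and every component of its preimage bounds a disc in $\Yh$.
\end{definition}

Thus $z$ is idle off its support, and $z^3|_j$ is trivial for all $j$.

\begin{lemma}\label{cycle}
Every local $3$-cycle $\prod_{u\in U}(u\ u'\ u'')$ with $U$ sparse is the monodromy of a cycle curve. This curve can be chosen to be the result of applying \textup{(C)} to two cycle curves.
\end{lemma}

\begin{proof}
Suppose curves $v,w$ are idle outside local sets that meet in a sparse set $I$, and that both move every $i\in I$. Then $[v,w]$ is idle outside the triples $\{i,iw^{-1},iv^{-1}\}$, and it permutes each triple cyclically. Let $\alpha$ and $\beta$ be the lifts of $v$ and $w$ that end at $i$. After idle loops are removed, the three lifts of $[v,w]$ on the triple are $\beta^{-1}$, $\beta\alpha^{-1}$ and $\alpha$. Their product is null-homotopic in $\Yh$. So $[v,w]$ is a cycle curve.

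For $u\in U$, choose a sheet $i_u$ in its cell that is moved by $y$. The curve $y^a$ is idle outside direction $0$ and moves $i_ua$. Conjugate it by the local $3$-cycle $(i_ua\ \ i_u\ \ k_u)$, where $k_u$ has direction $1$. The resulting curve and $y$ satisfy the hypothesis above, with $I=\{i_u\}$. A further conjugation by an element of $G$ carries the resulting triples to the given ones. For the last assertion, apply the first paragraph to two cycle curves whose triples overlap in one sheet, and conjugate again.
\end{proof}

\section{Surgery on selected sheets}\label{sec:surgery}

For admissible $O$, let $Z\le\Gamma$ be the normal subgroup generated by all cycle curves. We consider the condition:
\begin{itemize}
\item[$(*)$] $\Gamma/Z$ has order at most $3$ and is generated by $b$. The group $Z$ contains $a$ and the vertex groups.
\end{itemize}
Since $Z$ lies in the normal closure of $t=ca^{-1}$, condition $(*)$ implies that $t$ normally generates $\Gamma$. Then $m$ normally generates $\Pi$. For the quotient is generated by $\zeta$, and $\zeta$ is a square.

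We use the Lickorish--Wallace theorem in its relative form: two compact connected oriented $3$-manifolds with identified boundaries differ by surgery on a framed link in the interior.

\begin{prop}\label{normal}
Some admissible orbifold $O_1$ satisfies $(*)$.
\end{prop}

\begin{proof}
Embed the underlying space of $Y_0$ in a ball, with $\partial O_0$ as the boundary sphere. The two halves of the original edge $a$ are cut edges of the singular graph. Choose the embedding so that each of them is the only edge crossing some sphere, which it crosses once, and so that the arc with meridians $b,c$ is unknotted. Call the resulting orbifold $O^\flat$.

The meridians of the two cut edges are trivial in $\pi_1O^\flat$. The second cut edge ends at an $A_4$ vertex in each copy of $\mathcal S$. Now $A_4$ is normally generated by an element of order $3$, and $D_3$ by an involution. So all meridians in both copies of $\mathcal S$ die, and $\pi_1O^\flat=\langle b\rangle$.

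By Lemmas \ref{fg} and \ref{cycle}, there are cycle curves $w_i=[z_i,z_i']$ whose monodromies generate $G$, where $z_i,z_i'$ are also cycle curves. Let $Y\subset O_0$ be a thickening carrying them, and embed its handles in $O^\flat$ arbitrarily. Let $L$ be a framed link in $O_0\setminus Y$ whose surgery yields $O^\flat\setminus Y$. Band-sum each component of $L$ with push-offs of the $w_i^{\pm1}$ so as to make its monodromy trivial. Let $O_1$ be the result of surgery on the new link $L'$.

By \eqref{twist}, the curve $w_i$ is the image of the meridian of its tube under a Dehn twist along a curve $\kappa_i$. Here $\kappa_i$ is a product of conjugates of $z_i^{\pm1}$ and $z_i'^{\pm1}$ in $\pi_1Y$. Cut along $F$ and reglue by these twists, so that each $w_i$ bounds a disc in $Y$. By van Kampen's theorem, this does not change the fundamental group modulo the $z_i$ and $z_i'$. After the regluing, $L'$ is isotopic to $L$. Undoing the twists shows that $\pi_1O_1$ and $\pi_1O^\flat$ have the same quotient by the $z_i,z_i'$, compatibly with $\pi_1Y_0$.
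\end{proof}

The next two lemmas control selected lifts of a loop, first up to homotopy and then up to isotopy.

\begin{lemma}\label{homotopy}
Assume $(*)$. Let $\gamma\in\Pi$ fix a local set $U$ pointwise, and let $u,u',u''$ be distinct, with $u\mapsto u'$ and $u\mapsto u''$ local. After splitting $U$, there is for each piece an element $\lambda\in\Pi$ with $\lambda|_u=\gamma|_u$ and with $\lambda|_{u'}$, $\lambda|_{u''}$ trivial.
\end{lemma}

\begin{proof}
Write $\gamma$ as a product of factors $gm^{\pm1}g^{-1}$. Place three tokens at $u,u',u''$, and process the factors in turn. Suppose the next factor moves the first token from $p$ to $p'$.

If another token is at $p'$, first move it to a free sheet by a cycle curve whose triple avoids $u$ and the other two tokens. Next choose a product $h$ of cycle curves that is idle at $pg$ and $p'g$, and that carries the $g$-images of the other two tokens to direction $0$. Replace the factor by $ghm^{\pm1}h^{-1}g^{-1}$. This has the same lift at $p$ as the original factor, and trivial lifts at the other two tokens.

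At the end, append the inverses of the preliminary moves in reverse order. They are idle at $u$, and they retrace the paths of the other tokens. Only boundedly many sheets near $u$ are involved. So after splitting $U$, all the choices can be made uniformly.
\end{proof}

In the next lemma some $1$-handles of a thickening $Y$ are designated \emph{movable}. We are given a local family of disjoint handlebodies $H\subset N_\pat$. Each is the union of some lifts of movable handles, called \emph{free}, and a thin outer collar of a disc on the boundary of the rest of $\Yh$. The feet of its free lifts lie in this disc. A lift of a movable handle is \emph{used} if it is free or one of the discs runs over it. We assume that the used lifts of each movable handle form a dilute set.

\begin{lemma}\label{isotopy}
Let $H'$ be a local family of disjoint embeddings of the same handlebodies, locally homotopic to the $H$ as framed graphs. Then the movable handles can be re-embedded in $O$, by a homotopy, so that $\bigcup H$ becomes locally isotopic to $\bigcup H'$. The re-embedding can also effect any additional local system of crossing changes between free lifts, along bands outside $\Yh$.
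\end{lemma}

\begin{proof}
Split the family so that the homotopies within one class have disjoint neighborhoods, all copies of one model. Move the classes one at a time. By general position, each homotopy is an ambient isotopy interrupted by finitely many crossing changes. The framings agree modulo $2$, so crossing changes at kinks correct them. Pulling back through the isotopies gives a local system of disjoint bands, along which crossing changes turn $\bigcup H$ into $\bigcup H'$. Each $H$ is attached to the rest of $\Yh$ along a disc. So the union is a regular neighborhood of a graph that contains spines of the $H$. We may therefore push the bands outside it, with their ends on free lifts.

It remains to realize such a system. Take one model band. Project it to $O$ and perturb it to an embedded band $\alpha$ joining two movable handles. Let $V$ be the sparse set of sheets at which its lift is wanted. Let $S$ be the set of other sheets at which $\alpha$ starts on a used lift. Let $T$ be the set of sheets from which it ends on a used lift. Choose $h$ by Lemma \ref{room}, and represent its factors by cycle curves on a larger thickening. Insert push-offs of these curves at the start of $\alpha$.

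The lifts at $V$ are unchanged up to isotopy, because the inserted curves bound discs there. No other lift now has both ends on used lifts. Push one handle through the other along the new band. This makes the wanted crossing changes. Every other lift of the move either misses $\bigcup H$ or adds a finger to it that can be retracted. Do this for each model, using disjoint bands.
\end{proof}

Let $R_\pat$ be the rectangle underlying $\pat$, and put $S_\pat=\partial(R_\pat\times D^2)\cong\Sthree$.

\begin{prop}\label{sphere}
There is an admissible orbifold $O_2$ satisfying $(*)$ for which the $N_\pat$ are identified with the $S_\pat$ by a local family of diffeomorphisms.
\end{prop}

\begin{proof}
\emph{A local surgery description.} We first convert the manifolds $N_\pat$ of $O_0$ into the $S_\pat$ by surgery on a local link.

In the cover of $E$, a horizontal line between two rows gives an annulus, which meridian discs cap off to a sphere. Cut along these spheres between consecutive cells. Cut also along those lifts of the spheres of step (3) that join different cells. This divides $N_\pat$ into connected blocks, one per cell and of finitely many models. Two blocks share a sphere exactly when their cells share a side.

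Apply the Lickorish--Wallace theorem to the blocks, and then to adjacent pairs of blocks, in finitely many rounds. This makes each block a punctured $3$-sphere, sharing a single sphere with each neighbor. The result is the boundary of the $0$- and $1$-handles in the obvious handle decomposition of $R_\pat\times D^2$. Surgery along the attaching circles of the $2$-handles gives $S_\pat$.

Now add the duals of all lifts of the link $L'$ from Proposition \ref{normal}. We get a local framed link $\Lambda$, in the manifolds $N_\pat$ of $O_1$, whose surgery gives $S_\pat$.

\emph{Making the surgery equivariant.} Up to local homotopy, $\Lambda$ is a finite union of families $\{\gamma|_u:u\in U\}$, with $\gamma\in\Pi$ and $U$ sparse. For each family, choose cycle curves $z,z'$ whose triples each contain one sheet of $U$, and whose supports meet exactly in $U$. Splitting $U$ further if necessary, Lemma \ref{homotopy} provides $\lambda,\beta\in\Pi$ as follows. We have $\lambda|_u=\gamma|_u$, and $\lambda$ has trivial lifts on the rest of the support of $z$. We have $\beta|_u=\zeta$, and $\beta$ has trivial lifts on the rest of the support of $z'$. Use (B) to form the curves
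\[A=[\lambda,z],\qquad B=[\beta,z'],\]
and declare the two new handles movable. Both curves have trivial monodromy, and $A|_u=\gamma|_u$ and $B|_u=\zeta$. At each sheet outside $U$, at least one of $A$ and $B$ is idle.

Push $A$ and $B$ slightly off $Y$. Clasp them by one crossing change along a band $e$ outside $Y$, whose lift at $j$ joins the lifts $A_j$ and $B_j$ on their first passages over the movable handles. Do this for all the families.

For $u\in U$, the curve $A_u$ runs over two lifts of its movable handle, those at $u$ and $uz$. No other $A_{u'}$ with $u'\in U$ runs over either. Declare the first of them free, and do the same for $B_u$. Neighborhoods of these curves are handlebodies as in Lemma \ref{isotopy}. Apply that lemma, including extra crossing changes that cancel the clasps along the lifts of $e$ at $U$. We can thus arrange that the $A_u$ form the framed link $\Lambda$, and that the $B_u$ are split unknots with framing $1$. Idleness depends only on $Y$ and its monodromy, so the re-embedding preserves it.

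Let $O_2$ be the result of surgery on all the curves $A$ and $B$. For $j\notin U$, one of $A_j,B_j$ bounds a disc that meets the rest of the lifted link in a single point, on the other. It is a $0$-framed meridian of its partner, so the pair can be deleted. Deleting these pairs and blowing down the $B_u$ leaves $\Lambda$. All these operations are local.

Finally, $A$ and $B$ lie in the normal closure of $z$ and $z'$ in $\pi_1Y$. Modulo these cycle curves, the two surgery relations kill the meridians of $A$ and $B$. So $(*)$ passes from $O_1$ to $O_2$.
\end{proof}

\section{Imposing relations}\label{sec:relations}

From now on, $\Gamma$, $\Pi$, $Z$ and $N_\pat=S_\pat$ refer to $O_2$.

\subsection{Weights}
A loop with trivial monodromy can have bounded lifts that are not locally null-homotopic as framed loops. There are two obstructions. One is the framing modulo $2$. The other is the winding number about $\partial D^2$ in $R_\pat\times\partial D^2$, which matters only far from $\partial R_\pat$.

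The hypersurface $S_\pat\subset\mathbb{R}^4$ has a local trivialization of its tangent bundle, given by quaternionic multiplication of the normal vector. This defines a map from its frame bundle to $SO(3)$. We also have the projection $R_\pat\times\partial D^2\to S^1$. Make a local choice of lifts, to $SU(2)$ and to $\mathbb{R}$, of the values of these maps at the base frames. We call this choice a \emph{gauge}.

Each path $w|_j$ then has a \emph{weight} in $\ZZ/2\times\ZZ$, and weights add under concatenation. The integer coordinate is defined only when $j$ is far enough from $\partial R_\pat$, in terms of $w$. Accordingly, we disregard integer weights within any bounded distance of $\partial R_\pat$.

Let $\mathcal K\le\Pi$ consist of the elements with trivial monodromy and zero weights. Their lifts are locally null-homotopic as framed loops. The quotient $\mathbb G=\Pi/\mathcal K$ is a group of weighted local permutations.

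\begin{lemma}\label{weighted}
Every weighted local $3$-cycle of order $3$, with zero weights off its support, is the image in $\mathbb G$ of a product of cycle curves supported within its support.
\end{lemma}

\begin{proof}
Split, and choose a cycle curve $z$ with the correct monodromy. Its total weight on each triple is zero, because $z^3$ has trivial lifts. Lemma \ref{homotopy} gives an element $\lambda$ with any prescribed weight at one sheet of each triple, and with trivial lifts at the other two. Conjugating by two such elements produces any weights with total zero.
\end{proof}

\subsection{Unlinks and hyperbolicity}

\begin{prop}\label{force}
Let $\mathcal N\subset\mathcal K$ be a finite set, and let $\mathcal D$ be a finite set of cycle curves. There is a finite-volume hyperbolic orbifold $W\supset Y_0$, with one rigid cusp whose group is $P$, and with some torus cusps carrying chosen meridians and longitudes, such that the following hold.
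\begin{enumerate}
\item The quotient of $\pi_1W$ by its torus cusp groups is a quotient of $\Gamma$, compatibly with $\pi_1Y_0$. In it, the elements of $\mathcal D$ are trivial and those of $\mathcal N$ centralize $Z$.
\item Suppose all curves of $\mathcal D$ have empty support in $\pat$. Then $\pat$ determines a cover of $W$ by the exterior of a link $K_0\cup U$ in $\Sthree$, where $U$ is a non-empty unlink. The knot $K_0$ lies over the rigid cusp, and its meridian is a lift of $t$. The cusps of $U$ map with degree one, matching meridians and longitudes.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the relation curves.} By $(*)$, the group $Z$ is generated by finitely many cycle curves. For each such $z$ and each $r\in\mathcal N$, use (B) to form the curve $[r,z]$, on fresh copies of $x$, and declare its last handle movable. Let $\mathcal R$ consist of these curves and disjoint copies of the curves of $\mathcal D$.

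The curve $[r,z]$ is idle off the support of $z$. Over one triple of $z$, its three lifts bound a surface consisting of an annulus about the triple lift of $z$ and three bands. The core of the annulus bounds a disc in $\Yh$. So we can swing one of the three segments of the annulus across this disc, until it runs alongside the other two. The three lifts then lie in a handlebody $H$ as in Lemma \ref{isotopy}, whose free lifts are the three bands. Each band represents a lift of $r$, so it is locally null-homotopic with its framing.

By Lemma \ref{isotopy}, we may re-embed the movable handles so that the bands become small, trivial and untwisted. These lifts then form a $0$-framed unlink. The other lifts of $\mathcal R$ are idle when $\pat$ is as in (2). So for such $\pat$ the whole preimage of $\mathcal R$ is a $0$-framed unlink. Discard any auxiliary handles used in Lemma \ref{isotopy}.

\emph{Step 2: busting discs.} Call a system of disjoint curves of infinite order on $F$ \emph{full} if it has the following property. Whenever $\pi_1Y$ acts on a tree with finite edge stabilizers, and $P$ and all the curves are elliptic, $\pi_1Y$ fixes a vertex. By the equivariant loop theorem \cite{MY} and the usual construction of a surface dual to an action, this is equivalent to asking that no essential simple closed curve in the complement of the system have finite order.

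On the frontier of $Y_0$, the only essential simple closed curves of finite order are the meridians of singular edges. Indeed, any other curve gives a reduced closed path in the graph of groups, since at each vertex no edge group contains another. Choose a pants decomposition that contains $x$ and contains no such meridian. It is full, and it stays full when parallel copies are added.

Fullness is preserved when (C) replaces two curves $u,v$ by their commutator along a new handle $h$. For suppose that $[u,hvh^{-1}]$ is elliptic. The commutator lies in no proper free factor of the free group $\langle u,hvh^{-1}\rangle$, so this group fixes a vertex. Hence $\pi_1Y$ fixes a vertex. An elliptic element of infinite order fixes only one vertex, so $h$ fixes this vertex too. The same argument applies to (B).

Start with the curve $[y,x^{a^2}]$ of Lemma \ref{y}. Use (C) to take successive commutators with the other curves of the pants decomposition. The result is a curve $w_0$, idle at every sheet of every pattern, such that $\mathcal R\cup\{w_0\}$ is full in the resulting thickening $Y$.

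Each curve in this system involves a last handle that occurs in none of the others. In the corresponding free product decomposition, its cyclically reduced word is not a proper power and has no syllable of order $2$. So these curves generate a malnormal family of cyclic subgroups of $\pi_1Y$, none conjugate into $P$.

\emph{Step 3: the exterior.} Let $X$ be the closure of $O_2\setminus Y$, which is a manifold. Attach a $2$-handle along $w_0$ to get $X^+$, so that $X$ is the exterior of the cocore arc in $X^+$. The boundary of $X^+$ contains no spheres. By Myers \cite[Theorem 1.1]{Myers}, the cocore is homotopic relative to its ends to an arc whose exterior $X^*$ is irreducible, boundary-irreducible, atoroidal and anannular. Put $O^*=Y\cup_FX^*$.

The monodromy of $X$ factors through $\pi_1X^+$, so it extends to $O^*$. The lifts of $w_0$ bound disjoint discs in $\Yh$. Hence, for both $O_2$ and $O^*$, the filled cover is the union of $\Yh$ cut along these discs and the same cover of $X^+$. So replacing $X$ by $X^*$ changes neither $N_\pat$ nor the link type of the preimage of $\mathcal R$. Also $\pi_1O^*$ and $\Gamma$ have the same quotient by $w_0$.

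Push $\mathcal R\cup\{w_0\}$ slightly into $Y$, and remove it to get $Y^\circ$. Set $W=Y^\circ\cup_FX^*$. Statements (1) and (2) now follow from the construction.

\emph{Step 4: hyperbolicity.} Pass to a regular finite manifold cover. There the preimage of $Y$ is a compression body, and it is obtained from the preimage of $Y^\circ$ by cutting along annuli that join the new cusps to $F$. So the preimage of $Y^\circ$ is irreducible. A compressing disc for the preimage of $F$ could be surgered off these annuli, contrary to fullness. Thus the cover of $W$ is irreducible, and $F$ is incompressible on both sides.

The group $\pi_1Y^\circ$ is obtained from $\pi_1Y$ by amalgamating copies of $\ZZ^2$ along the malnormal family of Step 2. So its $\ZZ^2$ subgroups are peripheral. The subgroup $\pi_1F$ is malnormal in $\pi_1X^*$, and $\pi_1X^*$ contains no $\ZZ^2$. Hence all $\ZZ^2$ subgroups of $\pi_1W$ are peripheral. The cover is not Seifert fibered, since it contains an acylindrical piece. By Thurston's theorem it is hyperbolic, and by the orbifold theorem \cite{BLP} so is $W$.
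\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Theorems \ref{main} and \ref{orbifolds} follow from Theorem \ref{domino} and the next result.

\begin{theorem}\label{technical}
From a tile set $\Tiles$ one can compute a knot $K\subset\Sthree$ and a compact orbifold $O$ with boundary $S^2(3,3,3)$, both with only hyperbolic JSJ pieces, for which the following are equivalent.
\begin{enumerate}
\item $\Tiles$ admits a periodic tiling.
\item Infinitely many knots are commensurable with $K$.
\item $O$ is finitely covered by the exterior of a knot in $\Sthree$.
\end{enumerate}
\end{theorem}

We run the construction twice: with the special pattern to get $K$, and without it to get $O$.

\subsection{The relations}
In an ordinary pattern, a \emph{block} is a set of sheets $\{(j,0):qi\le j<q(i+1)\}$. Each cell has four blocks, and we assign its four tiles to them. Choose the gauge so that the framed translation $t_1$ has weight zero between consecutive sheets of a block. Then $t_1^q$ has constant weight on each block.

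If $\pat$ has size $g\times g'$, the torus $\ZZ/2g\times\ZZ/2g'$ folds four-to-one onto its cells. Use this to identify the blocks with the points of the torus. Call $\pat$ \emph{valid} if the resulting labelling of the torus has no forbidden pair. The special pattern also counts as valid. If $\Tiles$ has a periodic tiling, there are arbitrarily large valid patterns.

Define the following permutations, all with zero weights and all trivial on the special pattern.
\begin{itemize}
\item For each tile $\theta$, let $\Alt(q)_\theta$ be the alternating group, acting in the standard way on all blocks labelled $\theta$. Let $\Alt(q)$ be the diagonal product of these groups, so that it acts on all blocks.
\item Let $\eta_1,\eta_2$ be the two unit translations of the torus of blocks, preserving positions within blocks.
\end{itemize}
Each $\eta_i$ is a product of two local involutions that exchange pairs of blocks. These are even on each pair, as $q$ is even. So by Lemma \ref{weighted}, all the permutations above lie in $\mathbb G$, and have lifts whose images in $\Gamma$ lie in $Z$. Fix such lifts. The following identities hold in $\mathbb G$.
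\begin{itemize}
\item[(R1)] The multiplication tables of the groups $\Alt(q)_\theta$ hold, and these groups commute with one another.
\item[(R2)] The group $\Alt(q)$ commutes with $m$, $t_1^q$, $\eta_1$ and $\eta_2$. Also $[\eta_1,\eta_2]=1$.
\item[(R3)] Suppose $(\theta,\theta')$ is forbidden in direction $i$. The commutator of any element of $\Alt(q)_\theta$ with any element of $\eta_i\Alt(q)_{\theta'}\eta_i^{-1}$ is a product of cycle curves supported on blocks where this forbidden pair occurs.
\item[(R4)] For some even $k>0$, the element $m^k$ is a product of conjugates of elements of $\Alt(q)$. If there is no special pattern, so is the lift of $a$ of order $3$.
\end{itemize}
The first two are immediate, and (R3) follows from Lemma \ref{weighted}.

For (R4), take a $3$-cycle in $\Alt(q)$. It has a conjugate whose support meets its own in one sheet in each of any given sparse local set of blocks. The commutator of the two is a $3$-cycle in just those blocks. Conjugating as in Lemmas \ref{cycle} and \ref{weighted}, we see that the normal closure of $\Alt(q)$ contains every weighted local $3$-cycle of order $3$ supported on ordinary patterns. The lifts of $a$ and $c$ of order $3$, restricted to ordinary patterns, are products of these. Since $m$ is $ca^{-1}$ up to $\zeta$, it suffices to take $k$ even with $m^k$ trivial on the special pattern.

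Let $\mathcal N\subset\mathcal K$ be a finite set of relators expressing (R1)--(R4). Let $\mathcal D$ be the set of cycle curves used in (R3). They have empty support in valid patterns. Let $W$ be given by Proposition \ref{force}.

\begin{lemma}\label{negative}
Suppose $\Tiles$ has no periodic tiling. Let $\pi_1W$ act on a finite non-empty set $\Omega$, so that the torus cusp groups act trivially and $P$ has at most $72$ orbits. Then $|\Omega|\le 648k^2$. If there is no special pattern, then the first vertex group $A_4$ lying at the end of the far half of the edge $a$ acts trivially, as does the edge group $\langle a\rangle$.
\end{lemma}

\begin{proof}
By Proposition \ref{force}(1), $\Gamma$ acts on $\Omega$. Let $\bar Z$ be the image of $Z$, and let $C$ be the normal closure of the image of $\mathcal N$. Then $C$ centralizes $\bar Z$, and $\mathcal D$ acts trivially.

Let $\tilde A$ be the universal central extension of $\Alt(q)$. Let $S\le\tilde A$ be the preimage of $\Alt(q-1)$. By Schur's description of these double covers, both $\tilde A$ and $S$ are perfect, and their proper normal subgroups are central. By (R1), each $\Alt(q)_\theta$ maps to $\bar Z/(\bar Z\cap C)$. This map lifts uniquely to a homomorphism $\phi_\theta\colon\tilde A\to\bar Z$.

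Uniqueness of lifts turns commutation modulo $C$ into commutation. So the images of the $\phi_\theta$ commute with one another. The image of $\phi=\prod_\theta\phi_\theta$ commutes with $t$, $t_1^q$, $\eta_1$ and $\eta_2$. For each forbidden pair, the images of $\phi_\theta$ and $\eta_i\phi_{\theta'}\eta_i^{-1}$ commute.

\emph{Orbits of $\phi$.} The abelian group $T=\langle t,t_1^q\rangle$ has index $3q$ in $P$, so it has at most $216q<\binom q2$ orbits. The group $\tilde A$ permutes these orbits through $\phi$. The only subgroups of $\Alt(q)$ of index less than $\binom q2$ are $\Alt(q)$ and the point stabilizers \cite[Theorem 5.2A]{DM}. So the stabilizer of a $T$-orbit is $\tilde A$ or a conjugate of $S$. This perfect group centralizes a transitive abelian group on that orbit, so it acts trivially there. Hence each $\phi$-orbit is a point or a copy of the natural $q$-element set. Let $\mathcal X$ be the set of orbits of the second kind.

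\emph{Labels.} Let $j$ have stabilizer $S$ under $\phi$, and fix a tile $\theta$. Choose $g\in S$ lying over a $(q-1)$-cycle. The points $j$ and $j\phi_\theta(g)$ are both fixed by $\phi(s)$, for all $s$ in the preimage of some $\Alt(q-2)\le\Alt(q-1)$. For such $s$, the element $\phi_\theta([g,s])$ fixes $j$, and we can choose $s$ so that $[g,s]$ is not central. The set $\{s\in S:j\phi_\theta(s)=j\}$ is a normal subgroup of $S$, so it equals $S$.

Thus the stabilizer of $j$ in $\tilde A^{\Tiles}$ contains $S^{\Tiles}$. It is therefore a product of copies of $S$ and $\tilde A$. If two factors were $S$, then $\phi$ would have an orbit of size $q(q-1)$. So each $X\in\mathcal X$ has exactly one \emph{label} $\theta$ with $\phi_\theta=\phi$ on $X$.

\emph{A tiling.} The elements $\eta_1,\eta_2$ permute $\mathcal X$. Suppose $X$ and $X\eta_i$ had labels $\theta,\theta'$ forming a forbidden pair. Then $\phi_\theta$ and $\eta_i\phi_{\theta'}\eta_i^{-1}$ would both act as $\phi$ on $X$, and they would not commute. The commutator $[\eta_1,\eta_2]$ lies in $C$. So it commutes with $\eta_1$, $\eta_2$ and all the $\phi_\theta$, and it preserves labels. Hence $\ZZ^2$ acts on the finite labelled set $\mathcal X/\langle[\eta_1,\eta_2]\rangle$ with no forbidden pairs. Any orbit would give a periodic tiling, so $\mathcal X$ is empty.

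It follows that $\phi$ is trivial, and that the chosen lifts of $\Alt(q)$ act by elements of $C$. By (R4), so does $t^k$. Since $a\in Z$, the elements $t^k$ and $a$ commute on $\Omega$. So the translations in $k\sqrt{-3}\,\ZZ[\omega]$ act trivially, and the image of $P$ has order at most $9k^2$. This bounds $|\Omega|$.

If there is no special pattern, then $a$ acts by an element of $C$. It therefore centralizes the image of the group $A_5\le Z$ of step (2), which contains $a$. Since $A_5$ is simple and non-abelian, this whole group acts trivially. It contains both groups in the statement.
\end{proof}

\subsection{Splicing}
Let $E_J$ be the exterior of the knot $5_2$. It has no hidden symmetries, and it is the only knot exterior in its commensurability class \cite{RW}. Its trace field is a non-real cubic field, so it has no orientation-reversing commensurations. Consequently, two conjugates of $\pi_1E_J$ in $\operatorname{Isom}(\mathbb H^3)$ that are commensurable are equal.

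Let $O$ be obtained from $W$ by gluing a copy of $E_J$ to each torus cusp, exchanging meridians and longitudes. For a valid pattern, the cover in Proposition \ref{force}(2) extends to a cover of $O$. Splicing knot exteriors along an unlink in $\Sthree$ gives $\Sthree$ again. So this cover is the exterior of a knot $K_\pat\subset\Sthree$. Its JSJ pieces are a cover $W_\pat$ of $W$ and some copies of $E_J$. In the version with the special pattern, let $K$ be the knot of that pattern.

\begin{proof}[Proof of Theorem \ref{technical}]
If (1) holds, there are valid patterns of arbitrarily large size. Their knots cover $O$ and have unbounded simplicial volume. This gives (2) and (3). For the rest of the proof, suppose that (1) fails.

\emph{Statement (3) fails.} Suppose a knot exterior covers the orbifold $O$ made without the special pattern. The preimage of $W$ is connected, since each of its components meets the boundary. Tori separate $\Sthree$, so each component of the preimage of a copy of $E_J$ has connected boundary. Such a component is a knot exterior commensurable with $E_J$. It is therefore homeomorphic to $E_J$, and it covers with degree one. So the torus cusp groups of $W$ act trivially on the sheets, while $P$ is transitive. By Lemma \ref{negative}, $a$ acts trivially. This is impossible in a cover by a manifold.

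\emph{Statement (2) fails.} Let $K'$ be commensurable with $K$, and let $\widehat M$ be a common finite cover of their exteriors. JSJ decompositions lift to $\widehat M$. Every JSJ torus of $\widehat M$ joins a piece that meets $\partial\widehat M$ to a piece that does not. Hence the exterior of $K'$ has one outer piece $W'$. As above, its other pieces have connected boundary and are copies of $E_J$.

Using an outer piece of $\widehat M$, realize $\Gamma_W=\pi_1W$ and $\Gamma'=\pi_1W'$ as commensurable lattices in $\operatorname{PSL}_2(\CC)$. Their common cusp points are of two kinds: \emph{outer} points, which correspond to $\partial\widehat M$, and \emph{inner} points. Each of the two groups is transitive on the outer points.

Let $\xi$ be an inner point. The piece of $\widehat M$ on the other side of the corresponding torus covers a copy of $E_J$ in each knot exterior. The two resulting conjugates of $\pi_1E_J$ are commensurable, hence equal. So $\xi$ has the same stabilizer $L_\xi\cong\ZZ^2$ in $\Gamma_W$ as in $\Gamma'$.

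Put $\Gamma^+=\langle\Gamma_W,\Gamma'\rangle$. It preserves the assignment $\xi\mapsto L_\xi$. Hence it preserves the family of disjoint horoballs at the inner points on whose boundaries the $L_\xi$ have a fixed small coarea. So $\Gamma^+$ is discrete, and it is a lattice. It acts on the finite set $\Omega=\Gamma'\backslash\Gamma^+$. Every conjugate of every $L_\xi$ lies in $\Gamma'$, so the torus cusp groups of $W$ act trivially on $\Omega$.

Let $P^+\ge P$ be the stabilizer in $\Gamma^+$ of an outer point. It is transitive on $\Omega$, and $[\Gamma^+:\Gamma_W]=[P^+:P]$. Take the maximal $\Gamma^+$-invariant family of horoballs at the outer points. By Shimizu's lemma, the translations of $P^+$ have length at least $1$ on these horospheres. The family also gives an embedded cusp neighborhood in $W_\pat$, for the special pattern $\pat$. Filling that cusp along $t$ gives the exterior of an unlink. So $t$ has length at most $6$, by the $6$-theorem \cite{Agol,Lac}.

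Both translation lattices are hexagonal, so one has index at most $36$ in the other. The rotation group of $P^+$ has order at most $6$. Hence $[P^+:P]\le72$, and $P$ has at most $72$ orbits on $\Omega$. Lemma \ref{negative} gives $[\Gamma^+:\Gamma']\le648k^2$.

Only finitely many lattices contain $\Gamma_W$ with index at most $72$, since each normalizes a subgroup of $\Gamma_W$ of bounded index. So there are finitely many possibilities for $\Gamma'$. The slopes along which the copies of $E_J$ are attached to $W'$ are determined by those of $W$. Thus there are finitely many possible exteriors, and hence finitely many knots $K'$ \cite{GL}.

\emph{Computability.} Tiles in patterns are unconstrained, and the factors of Thue's word can be listed. So for each $r$ we can list the $r$-types that occur, without knowing whether $\Tiles$ tiles. Every choice above is of a finite combinatorial or PL object whose existence we have proved. We include among these objects the model isotopies and homotopies, and the word identities, that witness the required properties. Those properties are then checked on finitely many models. The condition on $X^*$ is checked by normal surface theory. So each choice can be made by a search that terminates. This produces a triangulation of $O$ and the cover given by the special pattern, and a last search produces a diagram of $K$.
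\end{proof}

\section{Further questions}\label{sec:questions}

The essential tori are used only to force certain curves to have trivial monodromy in every knot cover. We know of no substitute for them in a hyperbolic orbifold.

\begin{question}
Is it decidable whether a given one-cusped hyperbolic orbifold is covered by a knot complement in $\Sthree$? Is it decidable for the prism orbifolds of \cite{DGH}?
\end{question}

\begin{question}
Is the number of knots commensurable with a given hyperbolic knot computable?
\end{question}

When $\Tiles$ has no periodic tiling, we have shown that the class of $K$ is finite, but we have not determined it.

\begin{question}
Is it decidable whether a given knot is the only knot in its commensurability class?
\end{question}

\end{document}
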